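\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{{\mathsf T}}
\newcommand{\perf}{{\mathrm{perf}}}
\newcommand{\vor}{{\mathrm{Vor}}}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\Ima}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
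\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}[1]{\par\medskip\refstepcounter{para}\label{#1}%
  \noindent{\bf(\thepara)}\qquad}

\begin{document}

\title{Rigidity of Voronoi Compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the perfect cone compactification of the moduli space of
principally polarized abelian varieties of dimension $g\geq 2$ and level
$n\geq 3$ is rigid. For the second Voronoi compactification, we prove that
every first-order deformation which is $\Q$-Gorenstein in codimension two is
trivial. The deformations are not required to preserve the boundary.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

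\para{intro-results}
Compact quotients of irreducible bounded symmetric domains of dimension at
least two are rigid by a theorem of Calabi and Vesentini \cite{CV}. Peters
\cite{Pe} extended this to the non-compact arithmetic case: a smooth toroidal
compactification is rigid {\em as a pair with its boundary}. This leaves open
whether the compactified variety itself can be deformed. For certain ball
quotient surfaces, rigidity in this stronger sense was proved by Stover and
Urz\'ua \cite{SU}. For the moduli stack of stable curves, it was predicted by
Kapranov and proved by Hacking \cite{Ha}.

Here we treat the same question for the moduli space $\CA=\CA_g(n)$ of
principally polarized abelian varieties with level structure, where $g\geq 2$
and $n\geq 3$. As far as we know, it has not been answered before. The answer
depends on the fan, since smooth toroidal compactifications of $\CA$ can have
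arbitrarily many first-order deformations, see Example~\ref{ex-blowup}. For
the two fans of Voronoi we obtain the following.
\begin{itemize}
\item
The perfect cone compactification $Z^\perf$ has no non-trivial first-order
deformations (Theorem~\ref{th-perf}).
\item
The second Voronoi compactification $Z^\vor$ has no non-trivial first-order
deformations that are $\Q$-Gorenstein in codimension two. In particular,
$H^1(Z^\vor,T_{Z^\vor})=0$ for every $g$ (Corollary~\ref{cor-vor}).
\end{itemize}
The second space is the one with a modular meaning, by the work of Alexeev
\cite{Ale}, and so it is the counterpart of the space in Hacking's theorem.
The $\Q$-Gorenstein condition concerns only the cyclic quotient singularities
in codimension two, and it is void for $g\leq 4$. We do not know whether it can
be dropped for all $g$.

For $g\geq 3$, the theorem of Peters and the higher Koecher principle of Lan
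\cite{La} show that every deformation is trivial over $\CA$. It is then
determined by polar parts of vector fields along the boundary. Koecher's
classical argument removes these along all divisors coming from degenerate
quadratic forms, which settles the case of $Z^\perf$. The main difficulty is
that the second Voronoi fan also has positive definite rays, and these are not
classified for large $g$. We handle them by a minimum principle, which rests
on an elementary property of Delaunay subdivisions (Lemma~\ref{lem-line}).

\para{intro-plan}
In \S\ref{tor} we fix the notation and state the two vanishing results that we
import. In \S\ref{polar} we attach polar parts to a deformation and compare
them along the strata of codimension two. This follows the degree-by-degree
description of toric deformations in \cite{Alt}, \cite{AS}, \cite{Il} and
\cite{AK}, but we prove what we need directly. The combinatorics of the second
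Voronoi fan is the subject of \S\ref{del}. The case $g=2$ is outside the range
of the higher Koecher principle and is treated separately in \S\ref{three}.
The main results are deduced in \S\ref{rigid}.

\section{Toroidal compactifications}\label{tor}

\para{tor-fans}
We work over $\C$ and fix $g\geq2$ and $n\geq 3$. Let $\HH_g$ be the Siegel
upper half space, let $\Gamma(n)\subseteq\Sp(2g,\Z)$ be the principal
congruence subgroup, and put $\CA:=\Gamma(n)\backslash\HH_g$. Denote by $N$
the lattice of integral symmetric $(g\times g)$-matrices, and put
$M:=\Hom(N,\Z)$. We regard the elements of $N_\R$ as quadratic forms
on~$\R^g$.

An {\em admissible} fan $\Sigma$ is a $\GL(g,\Z)$-invariant rational
polyhedral decomposition, with finitely many orbits, of the cone of positive
semidefinite forms with rational kernel. It is locally finite at every
positive definite form. It defines a normal compactification $Z=Z_\Sigma$ of
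$\CA$ with an action of $\Sp(2g,\Z/n\Z)$, see \cite{AMRT}, \cite{Na},
\cite{FC}. We consider only fans for which $Z$ is projective. This includes
the perfect cone fan $\Sigma^\perf$, whose rays are spanned by forms of rank
one. By \cite{Ale}, it also includes the second Voronoi fan $\Sigma^\vor$,
which we recall in (\ref{del-fan}).

We identify a ray $\rho\in\Sigma$ with its primitive generator in $N$. It is
called {\em definite} if it has rank $g$, and {\em degenerate} otherwise. Two
rays are {\em neighbors} if they span a two-dimensional cone of $\Sigma$.

\para{tor-charts}
We recall the charts of $Z$. For $1\leq r\leq g$, write the points of $\HH_g$
as
\[
\tau=\begin{pmatrix}\tau_1&z\\ z^\tp&\tau_2\end{pmatrix},
\qquad (\tau_1,z)\in B_r:=\HH_{g-r}\times\Mat_{g-r,r}(\C).
\]
Let $N_r\subseteq N$ consist of the matrices supported in the lower right
$(r\times r)$-block. Denote its dual lattice by $M_r$, and let $\Sigma_r$ be
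the set of cones of $\Sigma$ lying in $(N_r)_\R$. The functions
\[
\chi^u:=\exp\big(2\pi i\,\langle\tau_2,u\rangle/n\big),\qquad u\in M_r,
\]
embed $\HH_g/nN_r$ into the product of $B_r$ with the toric variety of
$\Sigma_r$. Let $\CU_r$ be the interior of the closure of the image. It
contains $B_r\times\orb(\sigma)$ whenever $\sigma\in\Sigma_r$ contains a form
of rank~$r$.

Since $\Gamma(n)$ is neat, the projection to $\CA$ extends to a local analytic
isomorphism $\CU_r\to Z$. The strata of $Z\setminus\CA$ are the images of the
sets $B_r\times\orb(\sigma)$ just mentioned, together with their translates
under $\Sp(2g,\Z/n\Z)$. The charts are compatible with each other. In
particular, the points of $\CU_g$ lying on the orbit of a ray of rank $r$ are
mapped to a stratum belonging to a ray of rank~$r$.

\para{tor-van}
Let $Y$ be a smooth projective toroidal compactification of $\CA$ whose
boundary $D$ has simple normal crossings. The following two theorems are the
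Siegel cases of more general results.

\begin{theorem}[\cite{Pe}, Theorem 4.3]\label{th-Peters}
For $g\geq 2$, one has $H^1\big(Y,T_Y(-\log D)\big)=0$.
\end{theorem}

\begin{theorem}[\cite{La}, Theorem 2.5]\label{th-Lan}
Let $\CE$ be the canonical extension to $Y$ of an automorphic vector bundle on
$\CA$. Then the restriction map $H^i(Y,\CE)\to H^i(\CA,\CE)$ in Zariski
cohomology is bijective for $i<g-1$.
\end{theorem}

In the last statement, $g$ appears as the codimension of the boundary of the
Satake compactification. The bundle $T_Y(-\log D)$ is the canonical extension
of $T_\CA$. In fact, it is dual to the symmetric square of the Hodge bundle,
see \cite{FC}. Thus we obtain:

\begin{corollary}\label{cor-open}
If $g\geq 3$, then $H^1(\CA,T_\CA)=0$.
\end{corollary}

\section{Polar parts}\label{polar}

\para{polar-def}
A first-order deformation of $Z$ is a flat deformation $Z'$ over
$\C[\eps]/(\eps^2)$. The isomorphism classes of these form the vector space
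$T^1_Z=\Ext^1(\Omega_Z,\CO_Z)$, and the locally trivial ones form its subspace
$H^1(Z,T_Z)$.

\begin{definition}\label{def-qG}
We call $Z'$ {\em $\Q$-Gorenstein in codimension two} if there are an integer
$m\geq1$ and an open set $Z^\circ\subseteq Z$, with complement of codimension
at least three, having the following property: the $m$-th power of the
relative canonical bundle of $Z'$ over the smooth part of $Z^\circ$ extends to
a line bundle on $Z'|_{Z^\circ}$.
\end{definition}

Outside a subset of codimension three, $Z$ has only cyclic quotient
singularities. Hence the condition holds for every deformation that is locally
trivial outside a subset of codimension three. If $Z$ is smooth in codimension
two, then it holds for all deformations.

\para{polar-theta}
For the rest of this section, let $g\geq 3$ and let $Z'$ be any first-order
deformation of $Z$. By Corollary~\ref{cor-open}, we may fix a trivialization
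of $Z'$ over $\CA$.

Denote by $V\subseteq Z$ the union of $\CA$ and the strata of codimension one.
This is a smooth open set. Cover it by finitely many affine open sets $U$. The
deformation is trivial over each $U$. Comparing a trivialization over $U$ with
the fixed one gives an algebraic vector field $\theta_U$ on $U\cap\CA$ such
that
\[
\CO_{Z'}(U)=\big\{f+\eps\,(\theta_U(f)+h)\;\big|\;f,h\in\CO_Z(U)\big\}
\;\subseteq\;\CO_Z(U\cap\CA)[\eps].
\]
The field $\theta_U$ is unique up to vector fields that are regular on $U$.
Hence the $\theta_U$ define a section $\theta$ of $j_\ast T_\CA/T_V$, where
$j:\CA\hookrightarrow V$. We call $\theta$ the {\em polar part} of $Z'$. Since
the covering is finite, its pole order is bounded.

\begin{lemma}\label{lem-trivial}
If $\theta=0$, then $Z'$ is trivial.
\end{lemma}

\begin{proof}
If $\theta=0$, then the trivialization extends from $\CA$ to $V$. Let
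$i:V\hookrightarrow Z$ be the inclusion. Since $Z$ is normal and $Z\setminus V$
has codimension at least two, we have $i_\ast\CO_V=\CO_Z$. The sequence
$0\to\CO_Z\to\CO_{Z'}\to\CO_Z\to0$ then shows that
$\CO_{Z'}=i_\ast(\CO_{Z'}|_V)=\CO_Z[\eps]$.
\end{proof}

\para{polar-fourier}
For $\xi\in N_\C$, let $\partial_\xi$ be the derivative on $\HH_g$ in the
direction $\xi$, multiplied by $n/2\pi i$. Let $\rho\in\Sigma_r$ be a ray of
rank $r$. The divisor $B_r\times\orb(\rho)\subseteq\CU_r$ has the local
equation $t=\chi^{e}$, where $e\in M_r$ satisfies $\langle\rho,e\rangle=1$.
Along this divisor, the tangent sheaf is generated by the fields
$\partial_\xi$ together with $t^{-1}\partial_\rho$. Laurent expansion on the
torus $\orb(\rho)$ therefore gives
\begin{equation}\label{eq-exp}
\theta=\sum_{u\in M_r,\;\;-k\leq\langle\rho,u\rangle\leq-1}
\chi^u\,\partial_{\xi(\rho,u)}.
\end{equation}
The bound $k$ can be chosen independently of $\rho$. The coefficient
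$\xi(\rho,u)$ is a uniquely determined holomorphic function on $B_r$ with
values in
\[
N_\C\quad\mbox{if }\langle\rho,u\rangle\leq-2,
\qquad\qquad
N_\C/\C\rho\quad\mbox{if }\langle\rho,u\rangle=-1.
\]
The next lemma is a form of Koecher's principle.

\begin{lemma}\label{lem-koecher}
The polar part $\theta$ vanishes along every stratum that belongs to a
degenerate ray.
\end{lemma}

\begin{proof}
After applying an element of $\Sp(2g,\Z/n\Z)$, we are in the situation of
(\ref{eq-exp}) with $r<g$. Fix $u$, and abbreviate $\xi:=\xi(\rho,u)$. We view
$u$ as a symmetric $(r\times r)$-matrix by means of the trace pairing. Since
$\langle\rho,u\rangle<0$, it is not positive semidefinite. So there is an
$x\in\Z^r$ with $x^\tp ux<0$.

For $\Lambda\in n\Mat_{g-r,r}(\Z)$, the group $\Gamma(n)$ contains the
translation $z\mapsto z+\Lambda$. It also contains the map
$\tau\mapsto G^\tp\tau\, G$ with
$G=\left(\begin{smallmatrix}1&\Lambda\\0&1\end{smallmatrix}\right)$, that is,
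\[
(\tau_1,\,z,\,\tau_2)\longmapsto
\big(\tau_1,\;z+\tau_1\Lambda,\;
\tau_2+\Lambda^\tp z+z^\tp\Lambda+\Lambda^\tp\tau_1\Lambda\big).
\]
Both maps act on $\CU_r$, preserve the divisor of $\rho$, and leave $\theta$
invariant. Moreover, $G^\tp\rho\,G=\rho$. Comparing coefficients in
(\ref{eq-exp}), we find $\xi(\tau_1,z+\Lambda)=\xi(\tau_1,z)$ and
\[
\xi(\tau_1,z+\tau_1\Lambda)=
\exp\Big(\!-\frac{2\pi i}{n}\,
\big\langle\Lambda^\tp z+z^\tp\Lambda+\Lambda^\tp\tau_1\Lambda,\,u\big\rangle
\Big)\;G^\tp\xi(\tau_1,z)\,G.
\]
Fix $(\tau_1,z_0)\in B_r$ and consider the entire function
$F(\zeta):=\xi(\tau_1,z_0+\zeta x^\tp)$ on $\C^{g-r}$. We apply the two
formulas with $\Lambda=\lambda x^\tp$ and $\lambda\in n\Z^{g-r}$. By the first
one, $F$ is periodic under $n\Z^{g-r}$. By the second one,
\[
\|F(\zeta+\tau_1\lambda)\|\;\leq\;
\exp\Big(\frac{2\pi}{n}\,(x^\tp ux)\,\lambda^\tp(\Ima\tau_1)\lambda
+C\,(1+\|\lambda\|)\Big)
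\]
for all $\zeta$ in a compact fundamental domain of the lattice
$n\Z^{g-r}+n\tau_1\Z^{g-r}$, with $C$ independent of $\zeta$ and $\lambda$.
The right hand side tends to zero as $\lambda\to\infty$. By Liouville's
theorem, $F=0$. In particular, $\xi(\tau_1,z_0)=0$.
\end{proof}

\para{polar-edges}
From now on we work in the chart $\CU_g$. Since $B_g$ is a point, the
coefficients $\xi(\rho,u)$ of the definite rays are constants. For degenerate
rays we put $\xi(\rho,u):=0$, in accordance with Lemma~\ref{lem-koecher}. The
coefficients of neighboring rays are related as follows.

\begin{proposition}\label{prop-edge}
Let $\rho$ be a definite ray, let $\rho'$ be a neighbor of $\rho$, and let
$u\in M$ be negative on both of them.
\begin{enumerate}
\item
There are $a,a'\in\C$ with $\;\xi(\rho,u)-\xi(\rho',u)=a\rho+a'\rho'$.
\item
If $Z'$ is $\Q$-Gorenstein in codimension two, then
\[
a\,\big(1+\langle\rho,u\rangle\big)+a'\,\big(1+\langle\rho',u\rangle\big)=0.
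\]
\end{enumerate}
\end{proposition}

When a coefficient is defined only modulo its ray, neither assertion depends
on the choice of a representative.

\begin{proof}
Let $\sigma$ be the cone spanned by $\rho$ and $\rho'$, and let $\omega$ be an
invariant volume form on the torus. Consider a pair
$(m,s)\in\Z_{\geq0}\times M$ with
\[
\langle\rho,s\rangle=\langle\rho',s\rangle=m.
\]
Then $\eta:=\chi^s\,\omega^{\otimes m}$ generates the $m$-th reflexive power of
the canonical sheaf along $\orb(\sigma)$. We say that $(m,s)$ {\em lifts} if,
on the smooth part of a neighborhood of some point $p\in\orb(\sigma)$, the form
$\eta$ lifts to a relative $m$-canonical form of $Z'$. We claim that this
implies
\begin{equation}\label{eq-claim}
\big\langle\,\xi(\rho,u)-\xi(\rho',u),\;s+mu\,\big\rangle=0.
\end{equation}

In the fixed trivialization over $\CA$, write the lifting as $(1+\eps F)\eta$.
Here $F$ is holomorphic near $p$ outside the boundary. Over an open set $U$ as
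in (\ref{polar-theta}), one lifting of $\eta$ is $\eta+\eps L_{\theta_U}\eta$,
where $L$ denotes the Lie derivative. Any other lifting differs from it by
$\eps$ times a regular form. Hence $F-(L_{\theta_U}\eta)/\eta$ is regular.
Since
\[
L_{\chi^w\partial_\xi}\,\eta=\langle\xi,\,s+mw\rangle\,\chi^w\,\eta
\qquad(w\in M),
\]
the polar part of $F$ along $\orb(\rho)$ equals
\[
\sum_{\langle\rho,w\rangle<0}c(\rho,w)\,\chi^w
\qquad\mbox{with}\qquad
c(\rho,w):=\langle\xi(\rho,w),\,s+mw\rangle.
\]
The same holds for $\rho'$. If $\rho'$ is degenerate, this says that $F$ is
regular along $\orb(\rho')$, which is true by Lemma~\ref{lem-koecher}.

Now split $M=M'\oplus M''$ with $M'=M\cap\sigma^\bot$. The affine toric variety
of $\sigma$ becomes the product of the torus $\orb(\sigma)$ and a toric surface
with character lattice $M''$. Laurent expansion in the two surface variables
gives $F=\sum_{v\in M''}F_v\,\chi^v$, where the $F_v$ are holomorphic near $p$
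in $\orb(\sigma)$. The polar parts of $F$ along the two divisors consist of the
terms with $\langle\rho,v\rangle<0$ and with $\langle\rho',v\rangle<0$,
respectively. If $v$ is negative on both rays, we therefore have, near $p$,
\[
\sum_{w\in M'}c(\rho,w+v)\,\chi^w\;=\;F_v\;=\;
\sum_{w\in M'}c(\rho',w+v)\,\chi^w.
\]
Both series converge on the whole torus $\orb(\sigma)$, because (\ref{eq-exp})
converges on the whole orbit of a definite ray. By the identity theorem, they
have the same coefficients. Taking for $v$ the $M''$-component of $u$, we
obtain $c(\rho,u)=c(\rho',u)$, which is (\ref{eq-claim}).

Every pair $(0,s)$ with $s\in M'$ lifts, since then $\eta=\chi^s$ is a regular
function. Thus (\ref{eq-claim}) gives (1).

In the situation of (2), take $m$ as in Definition~\ref{def-qG}, and replace it
by a multiple for which a suitable $s$ exists. As $\orb(\sigma)$ has
codimension two, it contains a point $p$ lying over $Z^\circ$. Near $p$, the
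generator $\eta$ lifts to a section of the extended line bundle. So $(m,s)$
lifts. Substituting (1) into (\ref{eq-claim}) and dividing by $m$ gives~(2).
\end{proof}

\begin{remark}
If $u$ takes the value $-1$ on all rays involved, then (1) is the cocycle
condition in the complex of \cite{AS}, whose first cohomology describes
Minkowski summands. The relation in (2) is the one found by Altmann and
Koll\'ar \cite{AK} for the so-called V-deformations of cyclic quotient surface
singularities.
\end{remark}

\section{Delaunay subdivisions}\label{del}

\para{del-star}
Let $\rho$ be a definite ray of an admissible fan. The cones containing $\rho$
project to a finite, complete fan in $N_\R/\R\rho$, the {\em star} of $\rho$.
Its rays correspond bijectively to the neighbors of $\rho$. By completeness,
every non-zero linear form vanishing on $\rho$ is negative on at least one
neighbor. We will need a second such neighbor.

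\begin{definition}\label{def-surr}
A definite ray $\rho$ is called {\em surrounded} if every $\varphi\in M_\R$
that vanishes on $\rho$, but on none of its neighbors, is negative on at least
two neighbors of $\rho$.
\end{definition}

For instance, a ray whose star is the fan of a projective space is not
surrounded.

\para{del-fan}
Let $q$ be a positive definite form on $\R^g$. Consider the affine functions
$a$ for which $q-a$ is non-negative on $\Z^g$ and has a zero there. The convex
hulls of the zero sets $\{v\in\Z^g\mid q(v)=a(v)\}$ are the cells of a
polyhedral subdivision of $\R^g$, the {\em Delaunay subdivision} $\Del(q)$. By
the strict convexity of $q$, the only lattice points of a cell are its
vertices.

By the definition of $\Sigma^\vor$, two positive definite forms lie in the
relative interior of the same cone if and only if their Delaunay subdivisions
agree. If $q$ lies in the relative interior of a cone $\sigma$ and
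$q'\in\sigma$ is positive definite, then $\Del(q)$ refines $\Del(q')$. See
\cite{Na} or \cite{Ale} for these facts.

\begin{lemma}\label{lem-line}
Let $\rho$ be a definite ray of $\Sigma^\vor$, and let $\rho'$ be a neighbor of
$\rho$. Then there is a form $w\in N_\R\setminus\R\rho$ such that, for all
small $\delta\in\R$ of either sign, the smallest cone of $\Sigma^\vor$
containing $\rho+\delta w$ contains $\rho$ but not $\rho'$.
\end{lemma}

\begin{proof}
The subdivision $\Del(\rho+\rho')$ is a proper refinement of $\Del(\rho)$.
Hence there are a $g$-dimensional cell $P$ of $\Del(\rho)$ and a
$(g-1)$-dimensional cell $W\subseteq P$ of $\Del(\rho+\rho')$ that meets the
interior of $P$. Let $y$ be a non-zero affine function vanishing on $W$. Then
$P$ has vertices $v_+$ and $v_-$ with
\[
y(v_+)>0>y(v_-).
\]
Since $g\geq2$, there is a linear form $\ell\neq0$ with $\ell(v_+)=\ell(v_-)$.
Let $w$ be the homogeneous quadratic part of $y\cdot\ell$. It is non-zero and
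vanishes on a hyperplane, so it is not a multiple of $\rho$.

For small $\delta$, the form $q:=\rho+\delta w$ is positive definite, and the
smallest cone $\sigma$ containing it also contains $\rho$. Suppose that
$\rho'\in\sigma$. Then $\rho+\rho'\in\sigma$, so $\Del(q)$ refines
$\Del(\rho+\rho')$. In particular, $W$ contains a $(g-1)$-dimensional cell $W'$
of $\Del(q)$. Since $w-y\ell$ is affine, there is an affine function $a$ such
that
\[
f:=\rho+\delta\,y\,\ell-a
\]
vanishes at the vertices of $W'$ and is positive at all other points of $\Z^g$.

On the lattice points of $P$, the form $\rho$ agrees with an affine function
$a_0$. Thus $a-a_0$ vanishes on $W'$, which means that $a-a_0=c\,y$ for some
$c\in\R$. So $f=y\cdot(\delta\ell-c)$ on the vertices of $P$. The inequalities
$f(v_+)>0$ and $f(v_-)>0$ now give
\[
\delta\,\ell(v_+)>c>\delta\,\ell(v_-),
\]
contrary to the choice of $\ell$.
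\end{proof}

\begin{proposition}\label{prop-surr}
Every definite ray of $\Sigma^\vor$ is surrounded.
\end{proposition}

\begin{proof}
Let $\rho$ and $\varphi$ be as in Definition~\ref{def-surr}. There is a
neighbor $\rho'$ on which $\varphi$ is negative. Suppose that $\varphi$ is
positive on all the others, and choose $w$ as in Lemma~\ref{lem-line}. The
classes of $w$ and $-w$ in $N_\R/\R\rho$ are non-zero, and each of them lies in
a cone of the star that is spanned by neighbors different from $\rho'$. Hence
$\varphi$ is positive on both $w$ and $-w$, which is impossible.
\end{proof}

\section{Siegel threefolds}\label{three}

\para{three-boundary}
Let $g=2$. Then $\Sigma^\perf=\Sigma^\vor$, and $Z$ is the Igusa
compactification. It is smooth, and its boundary $D$ has simple normal
crossings. Each component $S$ of $D$ is isomorphic to the elliptic modular
surface of level $n$, see \cite{HKW} or \cite{Hu}.

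We use the following facts from \cite{Sh}. The singular fibers of $S$ are
$n$-gons. There are exactly $n^2$ sections $L_{ij}$. They are pairwise
disjoint, they have self-intersection $-e$ with $e:=\chi(\CO_S)>0$, and each
component of a singular fiber meets $n$ of them. Since the group of sections is
finite, the zero section and the components of the singular fibers span the
N\'eron--Severi group over $\Q$.

The numerical class of the normal bundle $\CN_S:=\CO_Z(S)|_S$ is known, cf.\
\cite{Hu}. We include the short computation.

\begin{lemma}\label{lem-normal}
The dual of $\CN_S$ is nef and big.
\end{lemma}

\begin{proof}
Let $F$ be a fiber and put $E:=eF+\sum_{i,j}L_{ij}$. Then $E\cdot L_{ij}=0$, and
$E\cdot C=n$ for each component $C$ of a singular fiber. As $E$ is effective,
it is nef, and $E^2=en^2>0$. We claim that $\CN_S$ is numerically equivalent to
$-\frac2nE$.

Each curve $C$ belongs to a two-dimensional cone of the fan. Up to
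$\GL(2,\Z)$, this cone is spanned by $x^2$ and $y^2$. The two adjacent maximal
cones have the additional rays $(x+y)^2$ and $(x-y)^2$. The relation
$(x+y)^2+(x-y)^2=2x^2+2y^2$ gives $S\cdot C=-2$.

In the chart $\CU_1$, the surface $S$ has the equation
$t=\exp(2\pi i\tau_2/n)$, and its zero section is given by $z=0$. The elliptic
modular group changes $\tau_2$ only by multiples of $z^2$. So $dt$ trivializes
the conormal bundle along the zero section outside the cusps. At a cusp, the
three functions $\exp(2\pi i\tau_1/n)$, $\exp(2\pi iz/n)$ and $t$ are local
coordinates on $Z$, so the trivialization extends. Hence $\CN_S$ has degree $0$
on the zero section, and the claim follows.
\end{proof}

\begin{proposition}\label{prop-three}
For $g=2$, the Igusa compactification satisfies $T^1_Z=0$.
\end{proposition}

\begin{proof}
Since $Z$ is smooth, $T^1_Z=H^1(Z,T_Z)$. By Lemma~\ref{lem-normal} and the
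Kawamata--Viehweg vanishing theorem, $H^1(S,\CN_S)=0$ for all components $S$
of~$D$. Now apply Theorem~\ref{th-Peters} to the exact sequence
\[
0\longrightarrow T_Z(-\log D)\longrightarrow T_Z\longrightarrow
\bigoplus\nolimits_S\CN_S\longrightarrow0.\qedhere
\]
\end{proof}

\section{Rigidity}\label{rigid}

\para{rigid-perf}
The perfect cone fan has no definite rays, so its deformations need no
further condition.

\begin{theorem}\label{th-perf}
For all $g\geq2$ and $n\geq3$, the perfect cone compactification $Z^\perf$ of
$\CA_g(n)$ satisfies $T^1_{Z^\perf}=0$. Hence all its deformations over local
Artinian $\C$-algebras are trivial.
\end{theorem}

\begin{proof}
For $g=2$, this is Proposition~\ref{prop-three}. For $g\geq3$,
Lemma~\ref{lem-koecher} shows that the polar part of every first-order
deformation vanishes, and Lemma~\ref{lem-trivial} applies. The last assertion
follows by induction over small extensions.
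\end{proof}

\para{rigid-min}
In the presence of definite rays, we fix a degree $u$ and look at an extreme
ray among those that carry a pole of this degree.

\begin{theorem}\label{th-crit}
Let $g\geq3$ and $n\geq 3$. Let $\Sigma$ be an admissible fan, with $Z_\Sigma$
projective, all of whose definite rays are surrounded. Then every first-order
deformation of $Z_\Sigma$ that is $\Q$-Gorenstein in codimension two is
trivial.
\end{theorem}

\begin{proof}
Suppose that $Z'$ is such a deformation and is not trivial. By
Lemmas~\ref{lem-trivial} and~\ref{lem-koecher}, its polar part is non-zero
along the stratum of some definite ray. After applying an element of
$\Sp(2g,\Z/n\Z)$, we may assume that this stratum comes from the chart $\CU_g$.
So there is a $u\in M$ for which the set
\[
R:=\big\{\mbox{rays }\rho\in\Sigma\;\big|\;
\langle\rho,u\rangle<0,\;\;\xi(\rho,u)\neq0\big\}
\]
is not empty. All rays in $R$ are definite, and by (\ref{eq-exp}) they satisfy
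$|\langle\rho,u\rangle|\leq k$.

Choose an $\alpha\in M_\R$ that is injective on $N$ and positive on all
non-zero positive semidefinite forms. A general small perturbation of the trace
will do. Below any given value of $\alpha$ there are only finitely many
positive semidefinite elements of $N$. Hence the function
\[
\rho\longmapsto\frac{\langle\rho,\alpha\rangle}{|\langle\rho,u\rangle|}
\]
attains a minimum $\kappa>0$ on $R$. Let $\rho\in R$ be a ray where it does,
and put $\varphi:=\alpha+\kappa u$. Then $\varphi$ vanishes on $\rho$. For any
other ray $\rho'$ we have
\[
|\langle\rho,u\rangle|\cdot\langle\rho',\varphi\rangle=
\big\langle\,|\langle\rho,u\rangle|\,\rho'+\langle\rho',u\rangle\,\rho,\;
\alpha\,\big\rangle\neq0,
\]
because $\alpha$ is injective on $N$. As $\rho$ is surrounded, it has two
distinct neighbors $\rho_1,\rho_2$ on which $\varphi$ is negative.

The inequality $\langle\rho_i,\varphi\rangle<0$ implies that
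$\langle\rho_i,u\rangle<0$ and that
$\langle\rho_i,\alpha\rangle/|\langle\rho_i,u\rangle|<\kappa$. Thus
$\rho_i\notin R$, and so $\xi(\rho_i,u)=0$. Now Proposition~\ref{prop-edge}(1)
gives
\[
\xi(\rho,u)\in(\C\rho+\C\rho_1)\cap(\C\rho+\C\rho_2).
\]
The classes of $\rho_1$ and $\rho_2$ span different rays of the star of $\rho$.
These rays are not opposite, since $\varphi$ is negative on both. So
$\rho,\rho_1,\rho_2$ are linearly independent, and $\xi(\rho,u)=a\rho$ for some
$a\in\C$.

Finally, Proposition~\ref{prop-edge}(2), applied to $\rho$ and $\rho_1$, gives
$a\,(1+\langle\rho,u\rangle)=0$. If $\langle\rho,u\rangle\leq-2$, then $a=0$.
If $\langle\rho,u\rangle=-1$, then $\xi(\rho,u)$ is the class of $a\rho$ in
$N_\C/\C\rho$. In both cases $\xi(\rho,u)=0$, which contradicts $\rho\in R$.
\end{proof}

\begin{corollary}\label{cor-vor}
Let $g\geq2$ and $n\geq3$, and let $Z^\vor$ be the second Voronoi
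compactification of $\CA_g(n)$. Then every first-order deformation of $Z^\vor$
that is $\Q$-Gorenstein in codimension two is trivial. In particular,
$H^1(Z^\vor,T_{Z^\vor})=0$ for all $g$, and $T^1_{Z^\vor}=0$ whenever $Z^\vor$
is smooth in codimension two.
\end{corollary}

\begin{proof}
For $g=2$, use Proposition~\ref{prop-three}. For $g\geq3$, combine
Proposition~\ref{prop-surr} with Theorem~\ref{th-crit}. The last two assertions
follow from the comments after Definition~\ref{def-qG}.
\end{proof}

\begin{remark}
The variety $Z^\vor$ is smooth for $g\leq4$, while for $g\geq5$ it has
singularities in codimension three, see \cite{DHS}. The corollary imposes no
condition at these. Thus a non-trivial first-order deformation of $Z^\vor$, if
there is one, has to deform a cyclic quotient singularity of codimension two in
a direction that is not $\Q$-Gorenstein.
\end{remark}

\para{rigid-ex}
Some hypothesis on the fan is necessary in Theorem~\ref{th-crit}, although
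Theorem~\ref{th-Peters} needs none.

\begin{example}\label{ex-blowup}
Let $Y_0$ be a smooth projective toroidal compactification of $\CA$, and put
$d:=\dim\CA\geq3$. Let $\pi:Y_{i+1}\to Y_i$ be the blow-up of all
zero-dimensional strata. It is given by the star subdivision of all maximal
cones, so $Y_{i+1}$ is again toroidal. The star of each new ray is the fan of
$\PP^{d-1}$.

The number $b_i$ of zero-dimensional strata of $Y_i$ satisfies
$b_{i+1}=d\,b_i$. The sheaf $\pi_\ast T_{Y_{i+1}}$ consists of the vector
fields on $Y_i$ that vanish at these $b_i$ points. Hence
\[
h^1(Y_{i+1},T_{Y_{i+1}})\;\geq\;h^1(Y_i,\pi_\ast T_{Y_{i+1}})\;\geq\;
d\,b_i-h^0(Y_i,T_{Y_i})\;\geq\;d^{\,i+1}b_0-h^0(Y_0,T_{Y_0}),
\]
and the right hand side tends to infinity.
\end{example}

\end{document}
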